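\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newtheorem{note}[theo]{Notation}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\St}{\operatorname{St}}
\newcommand{\len}{\operatorname{len}}

\title{An asymptotic solution of the Peterson hit problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peterson's hit problem asks for the number $q(n,d)$ of generators of degree $d$ of the polynomial algebra $\F_2[x_1,\dots,x_n]$ as a module over the Steenrod algebra. The answer is known in all degrees only for $n\le4$. We solve the problem asymptotically, uniformly in $n$ and $d$. Whenever $q(n,d)$ is not zero, its base $2$ logarithm is $n\ell-\ell^2/2+O(n+\ell\log n)$, where $\ell$ is $\log_2(d/n)$ truncated to the interval $[0,n]$. The upper bound comes from an explicit generating set made of products of linear forms. It follows that the bound conjectured by Kameko is correct on the logarithmic scale. We also show that this bound is exceeded by a factor exponential in $n$.
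\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the number of elements needed to generate a polynomial algebra as a module over the mod 2 Steenrod algebra $\A$.

The generators of a free unstable algebra, as an algebra, are well understood. Serre found them for the cohomology of Eilenberg--MacLane spaces \cite{Se}, and Ikonicoff extended this description to unstable algebras over operads \cite{Ik}. Much less is known about the generators of the underlying unstable module, even in the first example. The free unstable algebra on $n$ classes of degree one is
\[
P_n=\F_2[x_1,\dots,x_n]=H^*\big((\mathbb RP^\infty)^n;\F_2\big).
\]
It is injective as an unstable module, and it is isomorphic as such to the $n$-th Campbell--Selick module \cite{CS}, one of the free algebras identified in \cite{Ik}. Denote by $q(n,d)$ the number of elements of degree $d$ in a minimal homogeneous generating set of the $\A$-module $P_n$. The determination of $q(n,d)$ is Peterson's \emph{hit problem}.

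Let $\alpha(m)$ be the number of ones in the binary expansion of $m$. By a theorem of Wood \cite{Wo}, $q(n,d)$ is non-zero exactly when $\alpha(d+n)\le n$. We estimate $q(n,d)$ in all these degrees.

\begin{theointro}[Theorem \ref{main}]\label{A}
Let $n\ge1$ and $d\ge0$ satisfy $\alpha(d+n)\le n$. Let $\ell$ be the smaller of $n$ and of the least integer $i\ge0$ such that $d\le 2^in$. Then
\[
-77n\ \le\ \log_2q(n,d)-\Big(n\ell-\frac{\ell^2}{2}\Big)\ \le\ 2\ell\log_2n+2n.
\]
\end{theointro}

Thus $\log_2q(n,d)$ is asymptotic to $n\ell-\ell^2/2$ as soon as $n$ and $d/n$ tend to infinity. Once Wood's condition holds, the pattern of binary digits of $d$ only affects the error term. In particular, in each degree $d\ge2^n$, there is either no generator at all or $2^{n^2/2+O(n\log n)}$ of them.

The hit problem was solved by Peterson for $n\le2$ \cite{Pe}, by Kameko for $n=3$ \cite{Ka}, and by Sum for $n=4$ \cite{Su2}. For $n=5$, many families of degrees have been computed; see \cite{Ph} for recent work and \cite{WW} for a general account. For arbitrary $n$, lower bounds and exact values are known in certain generic degrees, by work of Crabb--Hubbuck \cite{CH}, Repka--Selick \cite{RS}, Nam \cite{Na} and Sum \cite{Su2}. Carlisle and Wood proved that $q(n,d)$ is bounded independently of $d$ \cite{CW}. Kameko conjectured that the best bound is
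\[
\kappa(n)=\prod_{i=1}^n(2^i-1),
\]
and Sum disproved this for every $n\ge5$ \cite{Su1}. To our knowledge, the order of growth of the best bound was not known. We obtain the following.

\begin{theointro}[Theorem \ref{kameko}]\label{B}
Let $\gamma=(3+\sqrt{21})/6=1.26\ldots$. For all $n\ge1$,
\[
\frac{\gamma^{n-1}}{n}\,\kappa(n)\ \le\ \max_d\,q(n,d)\ \le\ (n!)^2\,2^{n(n-1)/2}.
\]
In particular, $\log\max_dq(n,d)$ is asymptotic to $\log\kappa(n)$, although the ratio $\max_dq(n,d)/\kappa(n)$ grows at least exponentially.
\end{theointro}

The proofs are elementary. For the upper bounds, we leave the monomial basis and expand polynomials in terms of the total Steenrod square of $P_{n-1}$. This filters $P_n$ by $2^{n-1}$ Thom modules over the Singer construction on $P_{n-1}$. The construction is classical \cite{Mu,LZ}, and related modules appear in Inoue's solution of the hit problem for the Steinberg summand \cite{In}. The key point here is that, in a given degree, each of these Thom modules draws its generators from at most $n^2$ degrees of $P_{n-1}$. For the lower bounds, we treat the high binary digits of $d+n$ one variable at a time, in the spirit of \cite{CH,Na}. We treat the low digits all at once, using the freeness of the Steinberg summand over a finite subalgebra of $\A$.

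We do not compute $q(n,d)$ exactly, and we do not know whether the factor $(n!)^2$ in Theorem \ref{B} can be replaced by an exponential. We have made no attempt to optimise the constants, and we do not consider odd primes.

\begin{note}
\leavevmode
\begin{itemize}
\item We write $\F=\F_2$. Modules are graded in non-negative degrees, and $|f|$ is the degree of a homogeneous element $f$.
\item $Sq=\sum_iSq^i$ is the total square. $\A(k)$ is the subalgebra of $\A$ generated by $Sq^1,Sq^2,\dots,Sq^{2^k}$.
\item For an integer $m\ge0$, $\len(m)$ is the number of binary digits of $m$, with $\len(0)=0$. The digit in position $i$ is the coefficient of $2^i$. For $m>0$, $\nu(m)$ is the $2$-adic valuation of $m$.
\item The number $1$ counts as a power of $2$. From now on, $\log$ means $\log_2$.
\end{itemize}
\end{note}

\section{Generators of unstable modules}

In this section, we fix our terminology and state the two results from the literature on which the proofs rely.

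\begin{defi}
Let $M$ be an $\A$-module. An element of $M$ is \emph{hit} if it lies in $\sum_{i>0}Sq^iM$. The quotient of $M$ by its hit elements is denoted by $QM$.
\end{defi}

A set of homogeneous elements generates $M$ if and only if its image spans $QM$. Hence $q(n,d)=\dim(QP_n)^d$.

\begin{note}
We set $P_0=\F$. It is often convenient to use $E=d+n$ in place of $d$, so we put
\[
\bar q(n,E)=q(n,E-n),
\]
with the convention that $\bar q(n,E)=0$ if $E<n$ or $n<0$. One has $\bar q(0,0)=1$.
\end{note}

\begin{lemm}\label{spike}
Let $M$ be an $\A$-module, $u$ a variable of degree $1$, and $i\ge0$. Taking the coefficient of $u^{2^i-1}$ defines an epimorphism of $\A$-modules $\F[u]\otimes M\to\Sigma^{2^i-1}M$. Consequently,
\[
\bar q(k+1,E+2^i)\ge\bar q(k,E).
\]
\end{lemm}
\begin{proof}
For $0<r<2^i$, the integers $r$ and $2^i-1-r$ have no binary digit $1$ in common, so $\binom{2^i-1-r}{r}$ is even. Therefore $u^{2^i-1}$ is not hit, and the map $\F[u]\to\Sigma^{2^i-1}\F$ is $\A$-linear. Tensor it with $M$. The inequality is the case $M=P_k$.
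\end{proof}

\begin{theo}[Wood \cite{Wo}]\label{wood}
If $\alpha(d+n)>n$, then $q(n,d)=0$.
\end{theo}

\begin{rema}\label{split}
Let $E\ge n\ge1$, and suppose that $E$ is written as a sum of at most $n$ powers of $2$. As long as there are fewer than $n$ terms, some term $2^a$ has $a\ge1$, and we can \emph{split} it into $2^{a-1}+2^{a-1}$. So $E$ is a sum of exactly $n$ powers of $2$. By Lemma \ref{spike}, it follows that $q(n,d)\ge1$ whenever $\alpha(d+n)\le n$.
\end{rema}

\begin{theo}[Mitchell--Priddy \cite{MP}, Welcher \cite{We}; see also \cite{Mi}]\label{steinberg}
For each $b\ge1$, there is an unstable module $L(b)$ with the following properties.
\begin{itemize}
\item A direct sum of $2^{\binom b2}$ copies of $L(b)$ is a direct summand of $P_b$.
\item The lowest degree in which $L(b)$ is non-zero is $e_b=2^{b+1}-b-2$.
\item $L(b)$ is free as a module over $\A(b-1)$.
\end{itemize}
\end{theo}

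Here $L(b)$ is the cohomology of the spectrum $\Sigma^{-b}SP^{2^b}(S^0)/SP^{2^{b-1}}(S^0)$. The Steinberg summand of $P_b$ is $L(b)\oplus L(b-1)$, with $L(0)=\F$.

\section{Adjoining one variable}

In this section, we describe $P_n$ in terms of $P_{n-1}$, and we prove two reduction rules modulo hit elements. We then count the cases to which the second rule does not apply.

\begin{note}
We fix $n\ge1$ and write $u=x_n$. For $l<n$, set $y_l=x_l(x_l+u)$. Let $\St:P_{n-1}\to P_n$ be the ring homomorphism sending $x_l$ to $y_l$. For $S\subset\{1,\dots,n-1\}$, set $x_S=\prod_{l\in S}x_l$, and denote by $|S|$ the cardinality of $S$.
\end{note}

Since $x_l^2=ux_l+y_l$, the ring $P_n$ is a free module on the $x_S$ over its polynomial subring $B=\F[u,y_1,\dots,y_{n-1}]$.

\begin{defi}
For a homogeneous $f\in P_{n-1}$ and an integer $j\ge|f|+|S|$, set
\[
[j,f]_S=u^{\,j-|f|-|S|}\,x_S\,\St(f).
\]
This element has degree $j+|f|$. Let $F_m\subset P_n$ be the $B$-submodule generated by the $x_S$ with $|S|\le m$. Thus $F_{-1}=0$ and $F_{n-1}=P_n$.
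\end{defi}

When $f$ runs through a homogeneous basis of $P_{n-1}$, the elements $[j,f]_S$ form a basis of $P_n$.

\begin{prop}\label{nishida}
Each $F_m$ is a sub-$\A$-module of $P_n$. For $|S|=m$, one has in $F_m/F_{m-1}$:
\begin{equation}\tag{N}\label{N}
Sq^r[j,f]_S=\sum_{0\le2t\le r}\binom{j-t}{r-2t}\,[j+r-t,\,Sq^tf]_S,
\end{equation}
where the terms with $t>|f|$ are zero.
\end{prop}
\begin{proof}
One has
\[
Sq(u)=u(1+u),\qquad Sq(x_l)=(1+u)x_l+y_l,\qquad Sq(y_l)=(1+u)y_l+y_l^2.
\]
The first and third formulas show that $B$ is stable under $\A$. The second gives $Sq(x_S)\equiv(1+u)^mx_S$ modulo $F_{m-1}$, so $F_m$ is stable. The third also gives
\[
Sq(\St f)=\sum_t(1+u)^{|f|-t}\,\St(Sq^tf).
\]
With $a=j-|f|-m$, we obtain
\[
Sq\,[j,f]_S\equiv\sum_tu^a(1+u)^{j-t}\,x_S\,\St(Sq^tf)\pmod{F_{m-1}}.
\]
Formula \eqref{N} is the homogeneous component of degree $j+|f|+r$.
\end{proof}

\begin{lemm}\label{ruleone}
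Let $\G$ be a homogeneous generating set of the $\A$-module $P_{n-1}$. Then $Q(F_m/F_{m-1})$ is spanned by the classes of the $[j,f]_S$ with $f\in\G$ and $|S|=m$.
\end{lemm}
\begin{proof}
Fix a degree $d$. We show that every $[j,f]_S$ of degree $d$ with $|S|=m$ lies in this span, by descending induction on $j\le d$. The element $f$ is a sum of elements of $\G$ and of elements $Sq^tg$ with $t\ge1$, so it suffices to treat $f=Sq^tg$. In this case $j-t\ge|g|+m$, so $[j-t,g]_S$ is defined. Formula \eqref{N} gives
\[
Sq^{2t}[j-t,g]_S=[j,Sq^tg]_S+\sum_{s<t}\binom{j-t-s}{2t-2s}[j+t-s,\,Sq^sg]_S.
\]
The terms of the last sum have first index greater than $j$, and the induction hypothesis applies to them.
\end{proof}

\begin{defi}
Let $E$ be a positive integer. A positive integer $J$ is \emph{redundant for $E$} if
\[
J-2^{\nu(J)}>E/2.
\]
\end{defi}

\begin{lemm}\label{ruletwo}
Let $[j,f]_S$ have degree $d$, and set $m=|S|$. If $j+1$ is redundant for $d+n$, then $[j,f]_S$ is hit in $F_m/F_{m-1}$.
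\end{lemm}
\begin{proof}
We fix $d$ and $S$, and argue by induction on $J=j+1$. Let $k=\nu(J)$. Redundancy gives
\[
2J-2^{k+1}\ge d+n+1\ge d+m+2.
\]
Since $|f|=d-j$, this implies $j-2^k\ge|f|+m$. So $[j-2^k,f]_S$ is defined.

The integer $J-2^k$ is a positive multiple of $2^{k+1}$. Hence the $k+1$ lowest digits of $j-2^k$ are ones, and $\binom{j-2^k}{2^k}$ is odd. By \eqref{N}, there are scalars $c_t$ such that
\[
Sq^{2^k}[j-2^k,f]_S=[j,f]_S+\sum_{1\le t\le2^{k-1}}c_t\,[j-t,\,Sq^tf]_S.
\]
The sum is empty if $k=0$. For $1\le t\le2^{k-1}$, one has $\nu(J-t)=\nu(t)$ and $t+2^{\nu(t)}\le2^k$. Therefore
\[
(J-t)-2^{\nu(J-t)}\ge J-2^k>(d+n)/2,
\]
and $J-t$ is redundant. By induction all the terms of the sum are hit, and so is $[j,f]_S$.
\end{proof}

The first rule moves towards larger values of $j$ and the second towards smaller ones. They can nevertheless be used together, because the second rule removes a term altogether, whatever $f$ is.

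\begin{lemm}\label{count}
Let $n\ge2$, $d\ge0$ and $E=d+n$, with $\alpha(E)\le n$. There are at most $n^2$ integers $J$ such that $d/2+1\le J\le d+1$, $J$ is not redundant for $E$, and $\alpha(E-J)\le n-1$.
\end{lemm}
\begin{proof}
At most $n/2$ integers satisfy $d/2+1\le J\le E/2$. Suppose now that $J>E/2$, and let $k=\nu(J)$. Then $J-2^k\le E/2<J$. So $J$ is the least multiple of $2^k$ greater than $E/2$, and it is determined by $k$. Writing $J=(A+1)2^k$ with $A\ge0$ even, we get
\[
E=A\,2^{k+1}+\rho\quad\text{with }0\le\rho<2^{k+1},\qquad E-J=(A-1)2^k+\rho.
\]

If $\rho\ge2^k$, then $k$ is the position of a digit $1$ of $E$. This leaves at most $\alpha(E)$ values of $k$.

If $\rho<2^k$, then $A>0$, because $E-J\ge0$. Set $t=\nu(A)\ge1$. One has
\[
\alpha(E-J)=\alpha(A-1)+\alpha(\rho)=\alpha(E)-1+t,
\]
so $t\le n-\alpha(E)$. Moreover, $k+1+t$ is the position of a digit $1$ of $E$. This leaves at most $\alpha(E)(n-\alpha(E))$ values of $k$.

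The total is at most $n/2+\alpha(E)(n+1-\alpha(E))\le n/2+(n+1)^2/4\le n^2$.
\end{proof}

\section{A generating set for \texorpdfstring{$P_n$}{Pn}}

In this section, we iterate the two rules to obtain an explicit generating set of $P_n$, and we bound its size in each degree. We then state the main theorem.

\begin{defi}
We define sets $\G_n=\bigcup_d\G_n^d$ of homogeneous elements of $P_n$ by induction, starting from $\G_0=\{1\}$. Let $n\ge1$.
\begin{itemize}
\item If $\alpha(d+n)>n$, then $\G_n^d$ is empty.
\item Otherwise, $\G_n^d$ is the set of elements $[j,f]_S$ of degree $d$ such that $f\in\G_{n-1}$ and $j+1$ is not redundant for $d+n$.
\end{itemize}
\end{defi}

For a linear form $\lambda\in P_{n-1}$, one has $\St(\lambda)=\lambda(\lambda+u)$. So every element of $\G_n$ is a product of linear forms. By induction, $\G_n$ is also linearly independent.

\begin{prop}\label{generates}
The set $\G_n$ generates $P_n$ as an $\A$-module.
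\end{prop}
\begin{proof}
Suppose that $\G_{n-1}$ generates $P_{n-1}$. We check that $\G_n^d$ spans $(QP_n)^d$. If $\alpha(d+n)>n$, this is Theorem \ref{wood}. Otherwise, Lemmas \ref{ruleone} and \ref{ruletwo} show that the elements of $\G_n^d$ with $|S|=m$ span $Q(F_m/F_{m-1})^d$. The functor $Q$ is right exact, so the result follows by induction on $m$.
\end{proof}

\begin{note}\label{ell}
For $n\ge1$ and $d\ge0$, we denote by $\ell=\ell(n,d)$ the smaller of $n$ and of the least integer $i\ge0$ such that $d\le2^in$.
\end{note}

\begin{prop}\label{upper}
For all $n\ge1$ and $d\ge0$, one has
\[
\#\G_n^d\le(n!)^2\,2^{n(n-1)/2}\qquad\text{and}\qquad\#\G_n^d\le4^n\,n^{2\ell}\,2^{n\ell-\ell(\ell+1)/2}.
\]
The same bounds hold for $q(n,d)$.
\end{prop}
\begin{proof}
For a real number $D\ge0$, let $g(n,D)$ be the maximum of $\#\G_n^d$ over $d\le D$. One has $g(0,D)=1$. We claim that, for $n\ge1$,
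\begin{equation}\tag{R}\label{R}
g(n,D)\le n^2\,2^{n-1}\,g(n-1,D/2).
\end{equation}
For $n=1$, this holds because $P_1$ has dimension $1$ in each degree. Let $n\ge2$, and let $[j,f]_S\in\G_n^d$. Set $E=d+n$ and $J=j+1$. From $j\ge|f|$ and $j+|f|=d$, we get $|f|\le d/2$ and $d/2+1\le J\le d+1$. Since $f\in\G_{n-1}$ and $|f|+(n-1)=E-J$, we also have $\alpha(E-J)\le n-1$. By Lemma \ref{count}, there are at most $n^2$ choices for $j$. For each of them, there are at most $2^{n-1}$ choices for $S$ and at most $g(n-1,d/2)$ choices for $f$. This proves \eqref{R}.

Applying \eqref{R} $n$ times gives the first bound. Applying it $\ell$ times gives
\[
\#\G_n^d\le n^{2\ell}\,2^{n\ell-\ell(\ell+1)/2}\,g(n-\ell,d/2^\ell).
\]
If $\ell=n$, the last factor is $1$. Otherwise $d/2^\ell\le n$. By linear independence, the last factor is then at most the number $\binom{2n}{n}\le4^n$ of monomials of degree at most $n$ in $n$ variables. The final assertion follows from Proposition \ref{generates}.
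\end{proof}

The main theorem says that these bounds are nearly attained in every degree allowed by Theorem \ref{wood}.

\begin{theo}\label{main}
Let $n\ge1$ and $d\ge0$ satisfy $\alpha(d+n)\le n$, and let $\ell=\ell(n,d)$. Then
\[
-77n\ \le\ \log q(n,d)-\Big(n\ell-\frac{\ell^2}{2}\Big)\ \le\ 2\ell\log n+2n.
\]
\end{theo}

The proof is given in Section \ref{proofmain}.

\section{Constructions of indecomposable classes}

In this section, we give two sources of lower bounds. The first adds a new leading digit to $d+n$ at the cost of one variable. The second applies to any degree with somewhat fewer than $n$ digits, regardless of what these digits are.

\begin{prop}\label{top}
If $2^i>E$, then $\bar q(k+1,E+2^i)\ge2^k\,\bar q(k,E)$.
\end{prop}
\begin{proof}
We may assume that $e=E-k$ is non-negative. Write $P_{k+1}=\F[u]\otimes P_k$. For $v\in\F^k$, the substitution $x_l\mapsto x_l+v_lu$, which fixes $u$, is an $\A$-linear automorphism of $P_{k+1}$. We compose it with the map of Lemma \ref{spike} to get a linear map
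\[
\rho_v:(QP_{k+1})^{e+2^i-1}\to(QP_k)^e.
\]
Let $f\in P_k$ have degree $e$, and let $S\subset\{1,\dots,k\}$. Since $2^i-1\ge e+k$, the element $[2^i-1,f]_S$ is defined. The substitution fixes each $y_l$, so it fixes $\St(f)$. As a polynomial in $u$, $\St(f)$ has leading term $u^ef$. It follows that
\[
\rho_v\big([2^i-1,f]_S\big)=\Big(\prod_{l\in S}v_l\Big)f.
\]
The $2^k$ functions $v\mapsto\prod_{l\in S}v_l$ form a basis of the space of functions on $\F^k$. Hence the map $(\rho_v)_v$ is onto the direct sum of $2^k$ copies of $(QP_k)^e$.
\end{proof}

\begin{coro}\label{iterate}
If $E_0<2^{i_1}<\dots<2^{i_t}$, then
\[
\bar q\big(k+t,\,E_0+2^{i_1}+\dots+2^{i_t}\big)\ge2^{\binom{k+t}2-\binom k2}\,\bar q(k,E_0).
\]
\end{coro}
\begin{proof}
Each $2^{i_s}$ is greater than $E_0+2^{i_1}+\dots+2^{i_{s-1}}$, so Proposition \ref{top} applies $t$ times.
\end{proof}

\begin{coro}\label{distinct}
Let $E\ge n\ge1$ and $w\ge0$. Suppose that $E$ is a sum of at most $n$ powers of $2$, which take at least $n-w$ distinct values. Then
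\[
\log\bar q(n,E)\ge n^2/2-(2w+1)n.
\]
\end{coro}
\begin{proof}
By Remark \ref{split}, $\bar q(n,E)\ge1$, so we may assume that $n>2w$. At most $w$ splittings turn the given sum into a sum with exactly $n$ terms, and each splitting removes at most one value. So $n-2w$ of these terms are pairwise distinct. Apply Corollary \ref{iterate} to them, with $k=E_0=0$, and then add the other terms by Lemma \ref{spike}. This gives $\log\bar q(n,E)\ge\binom{n-2w}2$, which implies the claim.
\end{proof}

\begin{lemm}\label{free}
Let $b,m\ge1$ and $0\le D<2^b$. Then
\[
q(b+m,\,e_b+D)\ge2^{\binom b2}\binom{D+m-1}{m-1}.
\]
\end{lemm}
\begin{proof}
By Theorem \ref{steinberg}, $P_{b+m}$ has a direct summand made of $2^{\binom b2}$ copies of $N=L(b)\otimes P_m$. The module $N$ vanishes in degrees less than $e_b$. So the operations $Sq^{2^i}$ with $i\ge b$ hit nothing in degree $e_b+D$. Since the $Sq^{2^i}$ generate $\A$, we get
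\[
(QN)^{e_b+D}=\big(\F\otimes_{\A(b-1)}N\big)^{e_b+D}.
\]
As an $\A(b-1)$-module, $L(b)$ has a direct summand $\Sigma^{e_b}\A(b-1)$. As $\A(b-1)$ is a Hopf algebra, the corresponding summand $\Sigma^{e_b}\A(b-1)\otimes P_m$ of $N$ is free on the vector space $\Sigma^{e_b}P_m$. Therefore $\dim(QN)^{e_b+D}\ge\dim(P_m)^D=\binom{D+m-1}{m-1}$.
\end{proof}

\begin{prop}\label{low}
Let $L=\len(d)$. If $L\ge5$ and $n\ge L+30$, then
\[
\log q(n,d)\ge\binom{L-3}2+(n-L-30)\max(0,\,L-4-\log n).
\]
\end{prop}
\begin{proof}
Set $b=L-3\ge2$, so that $2^{b+1}<d-e_b<2^{b+3}$. Subtract $2^{b-1}-1$ from $d-e_b$ repeatedly, until the result $D$ is less than $2^b$. Then $D>2^{b-1}$. Since $2^{b-1}-1\ge2^{b-2}$, this takes at most $32$ steps. So $d-(e_b+D)$ is a sum of exactly $32$ integers of the form $2^i-1$, some of which may be zero.

Set $m=n-b-32=n-L-29\ge1$. Lemmas \ref{spike} and \ref{free} give
\[
q(n,d)\ge q(b+m,\,e_b+D)\ge2^{\binom b2}\binom{D+m-1}{m-1}.
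\]
The binomial coefficient is at least $1$, and it is at least $(D/n)^{m-1}\ge(2^{L-4}/n)^{n-L-30}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

In this section, $n\ge1$ and $d\ge0$ are fixed, and $E=d+n$ satisfies $\alpha(E)\le n$. In particular $q(n,d)\ge1$. We prove the lower bound separately for short and for long binary expansions.

\begin{lemm}\label{short}
If $\len(E)\le n-30$, then $\log q(n,d)\ge n\ell-\ell^2/2-39n$.
\end{lemm}
\begin{proof}
We may assume that $\ell\ge1$. Set $L=\len(d)\le n-30$. One has $2^L>d>2^{\ell-1}n$, so $L\ge\ell$ and $L-\log n>\ell-1$. If $L\le4$, the asserted bound is negative. Otherwise, Proposition \ref{low} gives
\begin{align*}
\log q(n,d)&\ge\binom{L-3}2+(n-L-30)(\ell-5)\\
&\ge\frac{L^2}2+(n-L)\ell-39n\\
&=n\ell-\frac{\ell^2}2+\frac{(L-\ell)^2}2-39n.\qedhere
\end{align*}
\end{proof}

\begin{lemm}\label{long}
If $\len(E)>n-30$, then $\log q(n,d)\ge n^2/2-77n$.
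\end{lemm}
\begin{proof}
Roughly, Proposition \ref{low} uses one variable for each low digit of $E$, and Corollary \ref{iterate} uses one variable for each high digit equal to $1$. We place the boundary between low and high digits so that almost all the variables are used. For $0\le c\le\len(E)$, set
\[
\theta(c)=c+\alpha\big(\lfloor E/2^c\rfloor\big).
\]
The difference $\theta(c)-\theta(c-1)$ is $1$ if the digit of $E$ in position $c-1$ is $0$, and it is $0$ otherwise. One has $\theta(\len E)=\len E>n-30$. Let $c$ be the least integer such that $\theta(c)\ge n-30$.

If $c=0$, then $n-30\le\alpha(E)\le n$. We conclude by applying Corollary \ref{distinct} to the binary expansion of $E$, with $w=30$.

Suppose that $c>0$. Then $\theta(c)=n-30$, $c<\len(E)$, and the digit of $E$ in position $c-1$ is $0$. Write $E=E_0+E_1$, where $0\le E_0<2^c$ and $E_1$ is a positive multiple of $2^c$. Set
\[
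c_0=\len(E_0)\le c-1,\qquad s=\nu(E_1)\ge c,\qquad a=s-(c-c_0).
\]
One has $c_0\le a<s$. The binary expansion of $E_1-2^a$ is obtained from that of $E_1$ by replacing $2^s$ with $2^{s-1}+\dots+2^a$. Therefore
\begin{equation}\tag{D}\label{D}
E=E_0+\big(2^{i_1}+\dots+2^{i_t}\big)+2^a,\qquad E_0<2^{i_1}<\dots<2^{i_t},
\end{equation}
where
\[
t=\alpha(E_1)-1+c-c_0=n-31-c_0.
\]

\medskip
\textbf{The case $c_0\le7$.} Expanding $E_0$ in base $2$ in \eqref{D}, we write $E$ as a sum of at most $c_0+t+1\le n$ powers of $2$. They take at least $t\ge n-38$ distinct values. We conclude by Corollary \ref{distinct}, with $w=38$.

\medskip
\textbf{The case $c_0\ge8$.} Set $k=c_0+30$, so that $k+t=n-1$. Since $k\le2^{c_0-2}$ and $2^{c_0-1}\le E_0<2^{c_0}$, the integer $E_0-k$ is positive and has $c_0-1$ or $c_0$ digits. Proposition \ref{low} applies to $k$ variables in this degree, and gives
\[
\log\bar q(k,E_0)\ge\binom{c_0-4}2=\binom{k-34}2.
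\]
We add the terms $2^{i_1},\dots,2^{i_t}$ of \eqref{D} by Corollary \ref{iterate}, and then the term $2^a$ by Lemma \ref{spike}. This gives
\[
\log\bar q(n,E)\ge\binom{n-1}2-\binom k2+\binom{k-34}2\ge\binom{n-1}2-34n\ge\frac{n^2}2-36n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound follows from the second inequality of Proposition \ref{upper}. The lower bound follows from Lemmas \ref{short} and \ref{long}, because $n\ell-\ell^2/2\le n^2/2$.
\end{proof}

\section{First examples and applications}

In this section, we display the generating set in a small case, and we spell out Theorem \ref{main} in the main ranges of degrees.

\begin{ex}
The set $\G_1$ consists of the monomials $x_1^{2^i-1}$. Take $n=2$ and $d=8$, so that $E=10$. The integers $J$ allowed by Lemma \ref{count} are $6$ and $8$. With $y=x_1(x_1+x_2)$, one finds
\[
\G_2^8=\{x_2^2y^3,\ x_1x_2y^3,\ x_2^6y,\ x_1x_2^5y\}.
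\]
Since $q(2,8)=3$ by \cite{Pe}, the set $\G_n$ is not minimal in general.
\end{ex}

\begin{coro}\label{equiv}
Along any sequence of pairs $(n,d)$ such that $n\to\infty$, $d/n\to\infty$ and $\alpha(d+n)\le n$, one has
\[
\log q(n,d)\sim\log\#\G_n^d\sim n\ell-\ell^2/2.
\]
\end{coro}
\begin{proof}
The main term is at least $n\ell/2$, and $\ell\to\infty$. By Theorem \ref{main} and Proposition \ref{upper}, the relative errors are $O(1/\ell+(\log n)/n)$.
\end{proof}

\begin{ex}
Fix $0<c<1$, and let $d$ be any integer with $\lfloor cn\rfloor$ binary digits. For large $n$, Wood's condition holds automatically, and
\[
\log q(n,d)=(c-c^2/2)\,n^2+O(n\log n).
\]
In the same degree, $\log\dim(P_n)^d=cn^2+O(n\log n)$.
\end{ex}

\begin{coro}\label{gap}
Let $d\ge2^n$. Then either $q(n,d)=0$, or
\[
2^{n^2/2-77n}\le q(n,d)\le(n!)^2\,2^{n(n-1)/2}.
\]
\end{coro}
\begin{proof}
Combine Theorem \ref{wood}, Lemma \ref{long} and Proposition \ref{upper}.
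\end{proof}

\begin{rema}
The Campbell--Selick module $M_n$ is the polynomial algebra on classes $z_i$ of degree $1$, indexed by $i\in\mathbb Z/n$, with the unstable action determined by $Sq^1z_i=z_{i-1}^2$ and the Cartan formula. It is shown in \cite{Ik} to be a free unstable algebra on one class over a suitable operad. Since $M_n\cong P_n$ as unstable modules \cite{CS}, the projective cover of $M_n$ is the sum over $d$ of $q(n,d)$ copies of the free unstable module $F(d)$. Theorem \ref{main} estimates all these multiplicities.
\end{rema}

\section{Further applications: Kameko's bound}

In this section, we prove Theorem \ref{B}. The lower bound uses degrees with widely spaced digits, each of which can be carried by either one or two variables. The next lemma is a variant of the constructions of \cite{CH,RS,Na}, in which lines and planes are used together.

\begin{lemm}\label{planes}
Let $n\ge1$ and $E\ge0$. For all sufficiently large $s$,
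\[
\bar q(n,E+2^s)\ge(2^n-1)\,\bar q(n-1,E)+\frac{(2^n-1)(2^{n-1}-1)}3\,\bar q(n-2,E).
\]
\end{lemm}
\begin{proof}
Write $P_n=S(V^*)$ with $V=\F^n$, and set $d=E+2^s-n$. Let $W\subset V$ be a subspace of dimension $b\in\{1,2\}$, and let $W^\perp\subset V^*$ be its annihilator. Choose a basis $u_1,\dots,u_b$ of a complement of $W^\perp$, so that
\[
P_n=\F[u_1,\dots,u_b]\otimes S(W^\perp).
\]
Set $N=2^s/b$ and $e_W=E-(n-b)$. By Lemma \ref{spike}, taking the coefficient of $(u_1\cdots u_b)^{N-1}$ defines a linear map
\[
\rho_W:(QP_n)^d\to\big(QS(W^\perp)\big)^{e_W}.
\]
Its target has dimension $\bar q(n-b,E)$. The two coefficients in the statement are the numbers of lines and of planes in $V$. So it suffices to show that $(\rho_W)_W$ is onto the direct sum of the targets.

Fix $t$ with $2^t>E$, and fix $W$. For each line or plane $W'$ that does not contain $W$, choose a linear form that vanishes on $W'$ but not on $W$. Let $G_0$ be the product of these forms. Its degree depends only on $n$ and $b$, and its restriction to $W$ is a non-zero polynomial in $u_1,\dots,u_b$. We take $s$ so large that $N/2^t>|G_0|$. We can then multiply $G_0$ by a monomial in the $u_i$ to obtain a polynomial $G$ of degree $b(N/2^t-1)$, whose restriction to $W$ contains the monomial $(u_1\cdots u_b)^{N/2^t-1}$.

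For $f\in S(W^\perp)$ of degree $e_W$, consider the following polynomial of degree $d$:
\[
F=G^{2^t}\,(u_1\cdots u_b)^{2^t-1}\,f.
\]
If $W'$ does not contain $W$, then $G$ lies in the ideal generated by $W'^\perp$. So $F$ lies in the $2^t$-th power of this ideal. As $e_{W'}\le E<2^t$, we get $\rho_{W'}(F)=0$. For the same reason, we may replace $G$ by its restriction to $W$ when we compute $\rho_W(F)$. This gives $\rho_W(F)=f$.

Thus the image of $(\rho_W)_W$ contains the summand of each plane. Modulo these summands, it also contains the summand of each line.
\end{proof}

\begin{theo}\label{kameko}
Let $\gamma=(3+\sqrt{21})/6$. For all $n\ge1$,
\[
\frac{\gamma^{n-1}}{n}\,\kappa(n)\ \le\ \max_d\,q(n,d)\ \le\ (n!)^2\,2^{n(n-1)/2}.
\]
In particular, $\log\max_dq(n,d)=n^2/2+O(n\log n)$.
\end{theo}
\begin{proof}
The upper bound is part of Proposition \ref{upper}. For the lower bound, set $E_0=0$ and $E_r=E_{r-1}+2^{s_r}$, where $s_r$ is large enough for Lemma \ref{planes} to apply to $E_{r-1}$ with any number $k\le n$ of variables. Set
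\[
a(k,r)=\bar q(k,E_r)/\kappa(k),
\]
with $\kappa(0)=1$, and $a(k,r)=0$ for $k<0$. Then $a(0,0)=1$. For $1\le k\le n$ and $r\ge1$, Lemma \ref{planes} reads
\[
a(k,r)\ge a(k-1,r-1)+\tfrac13\,a(k-2,r-1).
\]
By induction on $r$, $a(k,r)$ is at least the coefficient of $z^k$ in $(z+z^2/3)^r$. Hence $\sum_{r=1}^na(n,r)\ge c_n$, where $c_n$ is the coefficient of $z^n$ in $(1-z-z^2/3)^{-1}$.

One has $c_0=c_1=1$ and $c_n=c_{n-1}+c_{n-2}/3$. Since $\gamma^2=\gamma+1/3$, it follows that $c_n\ge\gamma^{n-1}$. So $a(n,r)\ge\gamma^{n-1}/n$ for some $r$. The last assertion holds because $\log\kappa(n)=n^2/2+O(n)$.
\end{proof}

\begin{rema}
The proof gives $q(n,E_r-n)\ge\binom r{n-r}3^{r-n}\kappa(n)$. For $r=n-1$, this bound is $(n-1)\kappa(n)/3$. It exceeds $\kappa(n)$ exactly when $n\ge5$, which is the range of Sum's counterexamples \cite{Su1}. The exponential factor comes from taking $n-r$ proportional to $n$.
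\end{rema}

\end{document}
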